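\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\del}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Christoffel--Minkowski flows via touching balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Christoffel--Minkowski problem; Curvature flow; Non-collapsing}

\begin{abstract}
We give a short proof of the theorem of Bryan, Ivaki and Scheuer on long time existence and convergence of the Christoffel--Minkowski flow. All curvature bounds follow from one maximum principle, which compares the inner and the outer touching ball at a point.
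\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given $1\leq k\leq n$ and a positive function $\ph\in C^{\infty}(\bbS^n)$, the regular Christoffel--Minkowski problem is to decide whether
\begin{equation}\label{CMP}
p_k(\bn^2s+s\bar g)=\ph
\end{equation}
is solved by the support function $s$ of a smooth, strictly convex body in $\bbR^{n+1}$. We write $\bar g$, $\bn$ and $d\omega$ for the metric, connection and measure of the unit sphere. The eigenvalues $\la_i$ of $\bn^2s+s\bar g$ are the principal radii of curvature, and $p_k$ is their $k$-th elementary symmetric polynomial. Consider the hypotheses
\begin{gather}
\int_{\bbS^n}u\,\ph(u)\,d\omega=0,\label{integral}\\
\bn^2\ph^{-\frac1k}+\ph^{-\frac1k}\bar g>0.\label{convex}
\end{gather}
The first is necessary. Guan and Ma \cite{GM} proved, by a constant rank theorem, that together they are sufficient, even with a weak inequality in \eqref{convex}; an additional homotopy hypothesis was removed in \cite{STW}. For $k=n$ a flow approach is due to Chou and Wang \cite{CW}. For general $k$, Bryan, Ivaki and Scheuer \cite{BIS} introduced the flow
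\begin{equation}\label{flow}
\dot x=\left(\mu(t)\,\ph^{-\frac1k}(\nu)-p_k^{-\frac1k}(\la)\right)\nu,\qquad
\mu=\frac{\int_{\bbS^n}p_k^{\frac{k-1}{k}}d\omega}{\int_{\bbS^n}\ph^{-\frac1k}p_k\,d\omega},
\end{equation}
where $\nu$ is the outer unit normal. The aim of this note is a simpler proof of their main result.

\begin{thm}[cf.\ {\cite[Thm.~1.1]{BIS}}]\label{main}
Let $1\leq k\leq n$, and let $0<\ph\in C^\infty(\bbS^n)$ satisfy \eqref{integral} and \eqref{convex}. Every smooth, strictly convex embedding of $\bbS^n$ is the initial value of exactly one solution
\[
x\colon[0,\infty)\times\bbS^n\to\bbR^{n+1}
\]
of \eqref{flow}. As $t\to\infty$, the embeddings $x(t,\cdot)$ converge smoothly to a strictly convex embedding with $p_k=\gamma\ph$, where $\gamma>0$ is a constant. The same holds for $x(t,\cdot)-C(K_t)$, where $C(K_t)$ is the centroid of the enclosed body $K_t$.
\end{thm}

As in \cite{BIS}, the limit solves \eqref{CMP} after a dilation; its size is fixed by a quermassintegral which the flow preserves. The convergence without recentring is a byproduct of our argument. We do not revisit the passage to the weak form of \eqref{convex}, which is carried out in \cite[Sec.~7]{BIS}.

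\subsection*{Constrained curvature flows}
The proof in \cite{BIS} follows a scheme developed for volume preserving flows, cf.\ \cite{Hui,McC}. It starts with pointwise pinching, obtained from the tensor maximum principle and the algebraic estimate of \cite{And07}. The widths, the inradius and $\mu$ are then bounded in turn. Spherical barriers and Tso's method give an upper curvature bound. A lower bound is proved first for finite times and later, by a Harnack argument, uniformly.

We replace all of these steps by one estimate. Let $\rho(u)$ be the radius of the largest ball inside $K_t$, and $R(u)$ the radius of the smallest ball around $K_t$, that touch $\del K_t$ at the point with normal $u$. We prove
\begin{equation}\label{key}
R(u)\leq\Theta\rho(u)
\end{equation}
with a constant $\Theta$ independent of time. The principal radii at $u$ lie between $\rho(u)$ and $R(u)$. So does the radius of the ball which has the same preserved quermassintegral as $K_t$. Hence \eqref{key} bounds the principal radii from both sides at once. No bound on $\mu$ is needed beforehand.

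The regularity theory becomes shorter as well. Since $\dot\mu$ is not controlled a priori, the $C^{2,\alpha}$-estimate in \cite{BIS} is assembled from estimates on time slices. We subtract the time integral of the forcing term from the support function, after which Krylov's theorem applies directly.

\subsection*{Non-collapsing}
Estimating touching balls by a two-point maximum principle is an idea of Andrews \cite{And12}, extended to nonlinear speeds in \cite{ALM}. The work closest to ours is that of Andrews and Langford \cite{AL}. For flows without forcing term they bound both ball curvatures in terms of the speed, and they use this to reprove that convex hypersurfaces shrink to round points. From these papers we take the use of reflected frames, the freedom to choose the direction in which the second point moves, and the roles of concavity and inverse concavity.

Our argument differs in two respects. We compare the two balls with each other, in terms of the support function. The forcing term then has a sign, and no evolution equation for a curvature quantity is needed. We also avoid the boundary case of \cite{ALM,AL}, in which the points merge. A perturbation keeps them apart, and the resulting gradient terms are handled by a choice of signs, which was suggested by the cross terms in \cite{And12}.

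\subsection*{Outline}
Section~\ref{sec:basic} fixes the notation and derives the evolution equation of a two-point function. Section~\ref{sec:pinching} proves \eqref{key}, and Section~\ref{sec:curv} deduces the curvature bounds. Section~\ref{sec:LTE} completes the proof. Besides short time existence, linear theory and basic properties of $p_k$ and of mixed volumes, we quote two classical results: Krylov's estimate, and the Alexandrov--Fenchel inequality with its equality case for smooth bodies. Both are stated where they are used. No result of \cite{BIS}, \cite{GM} or \cite{AL} is assumed.

\section{Basic conventions and evolution equations}\label{sec:basic}

Integrals are taken over $\bbS^n$ with respect to $d\omega$, and semicolons denote covariant derivatives in an orthonormal frame $(e_i)$ of the sphere. For $h\in C^\infty(\bbS^n)$ put
\[
r[h]=\bn^2h+h\bar g,\qquad X_h(u)=h(u)u+\bn h(u).
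\]
The support function $s$ of a smooth body is called strictly convex if $r=r[s]$ is positive definite. In this case $X=X_s$ is the inverse Gauss map. As $\bn r$ is totally symmetric,
\begin{equation}\label{Gauss}
X_{;i}=r_{ij}e_j,\qquad X_{;ij}=r_{ij;l}e_l-r_{ij}u.
\end{equation}

Set $f=\ph^{-1/k}$ and $F=p_k^{-1/k}$. If we write $x=X(t,\nu)$, then $\dot x=(\del_ts)\nu+\bn\del_ts+r(\dot\nu)$. Hence \eqref{flow} is equivalent to the scalar equation
\begin{equation}\label{s-flow}
\del_ts=\psi:=\mu f-F(r),\qquad \mu=\frac{\int Fp_k}{\int fp_k},
\end{equation}
together with the ordinary differential equation
\begin{equation}\label{nu-flow}
\dot\nu=-r^{-1}(\bn\psi).
\end{equation}

The matrix $a^{ij}=-\del F/\del r_{ij}$ is positive definite. In a frame with $r=\operatorname{diag}(\la_i)$ it equals $\operatorname{diag}(a_i)$, and $\sum_ia_i\la_i=F$ by homogeneity. The functions $p_k^{1/k}$ and $(p_n/p_{n-k})^{1/k}$ are concave on positive definite matrices; see \cite{And07}. Thus $F$ is convex as a function of $r$ and concave as a function of $r^{-1}$. Comparing with the tangent planes at $\operatorname{diag}(\la_i)$, we get for every positive definite matrix $r'$
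\begin{equation}\label{tangent}
\sum_ia_i(2\la_i-r'_{ii})\leq F(r')\leq\sum_ia_i\la_i^2\,(r'^{-1})_{ii}.
\end{equation}

The linearization of the right hand side of \eqref{s-flow} at $s$ has the form $h\mapsto a^{ij}r[h]_{ij}+f\int hb$. Here the smooth function $b$ arises from integrating by parts in the derivative of $\mu$. The non-local part is therefore of order zero and does not affect the linear Schauder theory. The usual contraction argument in parabolic H\"older spaces gives a unique smooth, strictly convex solution on a maximal interval $[0,T)$; cf.\ \cite{Mak}.

For $u\neq v$ in $\bbS^n$ we define
\[
\eta(u,v)=1-\ip uv,\qquad q_h(u,v)=\frac{h(v)-\ip{X_h(u)}{v}}{\eta(u,v)}.
\]
Along a unit speed great circle $c$ starting at $u$, the numerator $D$ satisfies $D''+D=r[h](c',c')$ and $D(0)=D'(0)=0$. Hence for $0<\theta\leq\pi$,
\begin{equation}\label{average}
q_h(u,c(\theta))=\frac{\int_0^\theta\sin(\theta-\vartheta)\,r[h](c',c')\,d\vartheta}{\int_0^\theta\sin(\theta-\vartheta)\,d\vartheta}.
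\end{equation}
The ball of radius $d$ centred at $X(u)-du$ has the support function $v\mapsto\ip{X(u)}{v}+d\,\eta(u,v)$. So the radii of the inner and outer touching balls are
\[
\rho(u)=\inf_{v\neq u}q_s(u,v),\qquad R(u)=\sup_{v\neq u}q_s(u,v).
\]
Letting $\theta\to0$ in \eqref{average} gives $\rho\leq\la_i\leq R$. Formula \eqref{average} also shows that
\[
\Theta(s):=\sup_{\bbS^n}\frac R\rho\in[1,\infty)
\]
for every strictly convex $s$. By \eqref{convex}, this applies to $f$ as well.

Now fix $t$ and $u\neq v$. Let $(e_i)$ diagonalize $r$ at $u$, let $\la_i$ and $a_i$ be evaluated at $u$, and write $r'=r(v)$. The reflection which exchanges $u$ and $v$ maps $(e_i)$ to an orthonormal basis $(e_i')$ of $T_v\bbS^n$. We have
\[
e_i'=e_i+\frac{\ip{e_i}{v}}{\eta}(u-v),\qquad
\tau_i:=\frac{\ip{e_i}{v}^2}{\eta}\in[0,2],
\]
the last because $\ip{e_i}{v}^2\leq1-\ip uv^2\leq2\eta$. Given vectors $\zeta_1,\dots,\zeta_n\in T_v\bbS^n$, let $\del_i$ denote differentiation along the geodesic of $\bbS^n\times\bbS^n$ with initial velocity $(e_i,\zeta_i)$, and put
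\[
\cL=\del_t-\sum_ia_i\del_i^2+\sum_ia_i.
\]

\begin{lemma}\label{evolution}
Let $s$ solve \eqref{s-flow}, let $\ep=\ep(t)$ be a smooth function, and set $q=q_s+\ep/\eta$. At a point where the derivative of $q$ with respect to $v$ vanishes,
\begin{equation}\label{gradient}
\eta\,(\del_iq)^2=\tau_i(\la_i-q)^2
\end{equation}
and
\begin{equation}\label{Lq}
\begin{split}
\eta\,(\cL q-\mu q_f)={}&\dot\ep-\ep\sum_ia_i|\zeta_i|^2-F(r')-\sum_ia_i\,r'(\zeta_i,\zeta_i)\\
&+\sum_ia_i\Big(q(1+|\zeta_i|^2)+2(\la_i-q)(\tau_i+\ip{e_i'}{\zeta_i})\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $q_0$ be the value of $q$ at the given point, and consider
\[
\chi=\eta\,(q-q_0)=s(v)-\ip{X(u)-q_0u}{v}-q_0+\ep.
\]
At that point $\chi$ and its $v$-derivative vanish. By \eqref{Gauss},
\begin{align*}
\eta\,\del_iq=\del_i\chi&=-(\la_i-q)\ip{e_i}{v},\\
\del_i^2\chi&=-r_{ii;l}\ip{e_l}{v}+(\la_i-q)\big(\ip uv-2\ip{e_i}{\zeta_i}\big)\\
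&\quad+r'(\zeta_i,\zeta_i)-(q-\ep)|\zeta_i|^2.
\end{align*}
The first line gives \eqref{gradient}. Next we use $\eta\,\del_i^2q=\del_i^2\chi-2\,\del_iq\,\del_i\eta$ and $\del_i\eta=-\ip{e_i}{v}-\ip{u}{\zeta_i}$ to find
\begin{align*}
\eta\,\del_i^2q&=-r_{ii;l}\ip{e_l}{v}+(\la_i-q)\big(\ip uv-2\tau_i-2\ip{e_i'}{\zeta_i}\big)\\
&\quad+r'(\zeta_i,\zeta_i)-(q-\ep)|\zeta_i|^2.
\end{align*}
Since $q_h$ is linear in $h$, we have $\del_tq_s=\mu q_f-q_F$. At $u$ there hold $F=\sum_ia_i\la_i$ and $F_{;l}=-\sum_ia_ir_{ii;l}$, so
\[
\eta\,\del_tq=\dot\ep+\mu\eta\,q_f-F(r')+\sum_ia_i\big(\la_i\ip uv-r_{ii;l}\ip{e_l}{v}\big).
\]
The derivatives of $r$ cancel in $\cL q$, and \eqref{Lq} follows from $\ip uv+\eta=1$.
\end{proof}

\section{Pinching estimate}\label{sec:pinching}

\begin{prop}\label{pinching}
Along \eqref{s-flow} we have $R\leq\Theta\rho$ on $[0,T)\times\bbS^n$, where
\[
\Theta=\max\{\Theta(s(0,\cdot)),\Theta(f)\}.
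\]
\end{prop}

\begin{proof}
Fix $T'<T$, and choose $N>(\max\la/\min\la)^2\max\sum_ia_i$, the extrema being taken over $[0,T']\times\bbS^n$. For $\delta>0$ let $\ep=\delta e^{Nt}$. For $v,w\neq u$ define
\[
q=q_s(u,v)+\frac{\ep}{\eta(u,v)},\qquad
\hat q=q_s(u,w)-\frac{\ep}{\eta(u,w)}.
\]
Hats will always refer to the pair $(u,w)$. It suffices to prove that $\hat q-\Theta q<0$ on $[0,T']$, since we may then let $\delta\to0$.

This inequality holds at $t=0$. As $q_s$ is bounded, it also holds whenever $v$ or $w$ is close to $u$, uniformly on $[0,T']$. If it fails, there is thus a first time $t>0$ and a triple $(u,v,w)$ with $v,w\neq u$ at which $\hat q-\Theta q$ attains a zero maximum. Lemma~\ref{evolution} applies there to $q$, and with $-\ep$ in place of $\ep$ to $\hat q$. For every choice of the vectors $\zeta_i\in T_v\bbS^n$ and $\hat\zeta_i\in T_w\bbS^n$ we have
\begin{equation}\label{max}
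\hat q=\Theta q\geq q>0,\qquad \del_i\hat q=\Theta\,\del_iq,\qquad \cL\hat q\geq\Theta\,\cL q.
\end{equation}
With signs $\sigma_i,\hat\sigma_i\in\{-1,1\}$ to be fixed below, we take
\[
\zeta_i=\sigma_i\la_i\,r'^{-1}(e_i'),\qquad \hat\zeta_i=\hat\sigma_i\,\hat e_i'.
\]
By the choice of $N$, the $\ep$-terms in \eqref{Lq} have a positive sum for $q$ and a negative sum for $\hat q$.

Put $y_i=\la_i\ip{r'^{-1}(e_i')}{e_i'}>0$. Then $\ip{e_i'}{\zeta_i}=\sigma_iy_i$, $|\zeta_i|\geq y_i$ and $r'(\zeta_i,\zeta_i)=\la_iy_i$. The upper bound in \eqref{tangent} reads $F(r')\leq\sum_ia_i\la_iy_i$. So \eqref{Lq} gives
\begin{gather*}
\cL q>\mu q_f(u,v)+\sum_ia_iI_i,\\
\eta I_i:=q(1-y_i)^2+2(\la_i-q)\big(\tau_i+(\sigma_i-1)y_i\big).
\end{gather*}
For $\hat q$ we use the lower bound in \eqref{tangent} and obtain
\begin{gather*}
\cL\hat q<\mu q_f(u,w)+\sum_ia_iJ_i,\\
\hat\eta J_i:=2(\la_i-\hat q)(\hat\tau_i+\hat\sigma_i-1).
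\end{gather*}
We claim that for each $i$ the signs can be chosen such that $J_i\leq\Theta I_i$.

Suppose $\la_i\geq q$. Then $\sigma_i=1$ gives $I_i\geq0$. The factor $\hat\tau_i+\hat\sigma_i-1$ equals either $\hat\tau_i\geq0$ or $\hat\tau_i-2\leq0$, so one choice of $\hat\sigma_i$ gives $J_i\leq0$.

Suppose $\la_i<q$, and take $\sigma_i=-1$, $\hat\sigma_i=1$. Since $\tau_i\leq2$, we have $\tau_i-2y_i\leq\tau_i(1-y_i)$. Completing the square and using \eqref{gradient},
\[
\eta I_i\geq q(1-y_i)^2+2(\la_i-q)\tau_i(1-y_i)
\geq-\frac{\tau_i^2(\la_i-q)^2}{q}\geq-\frac{2\eta\,(\del_iq)^2}{q}.
\]
On the other hand $0<\hat q-\la_i<\hat q$, so \eqref{gradient} and \eqref{max} yield
\[
J_i=-\frac{2(\del_i\hat q)^2}{\hat q-\la_i}\leq-\frac{2(\del_i\hat q)^2}{\hat q}
=-\Theta\,\frac{2(\del_iq)^2}{q}\leq\Theta I_i.
\]

This proves the claim. As $\mu>0$ and $\Theta\geq\Theta(f)$, we conclude that
\[
\cL\hat q-\Theta\,\cL q<\mu\big(q_f(u,w)-\Theta\,q_f(u,v)\big)\leq0,
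\]
which contradicts \eqref{max}.
\end{proof}

\begin{rem}
The proof uses neither \eqref{integral} nor any property of $\mu$ other than $\mu\geq0$. It works for every smooth, positive, symmetric function $F$ of the radii which is strictly decreasing, homogeneous of degree $-1$ and satisfies \eqref{tangent}.
\end{rem}

\section{Monotone quantity and curvature estimates}\label{sec:curv}

Let $p_k^{ij}=\del p_k/\del r_{ij}$ and $\cA h=p_k^{ij}r[h]_{ij}$. The tensor $p_k^{ij}$ is positive definite and divergence free, so $\cA$ is elliptic and symmetric on $L^2(d\omega)$. Up to a positive constant depending on $n$ and $k$, the form $\int h_1\cA h_2$ is the mixed volume $V(h_1,h_2,K[k-1],B[n-k])$, where $K$ is the body with support function $s$ and $B$ is the unit ball; see \cite[Ch.~5]{Sch}. We have $\cA s=kp_k$ and $\del_tp_k=\cA\psi$. Moreover $\cA\ell=0$ for linear functions $\ell$, whence $\int\ell p_k=0$.

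The definition of $\mu$ and the mean value theorem give
\begin{equation}\label{beta}
\int\psi p_k=0,\qquad p_k-\mu^{-k}\ph=F^{-k}-(\mu f)^{-k}=\beta\psi,
\end{equation}
where $\beta=k\int_0^1(F+\theta\psi)^{-k-1}d\theta>0$. In particular, \eqref{integral} implies
\begin{equation}\label{orth}
\int\beta\psi\ell=0\quad\text{for all linear functions }\ell.
\end{equation}
The two functionals in the next lemma are those of \cite[Lem.~4.1]{BIS}.

\begin{lemma}\label{monotone}
Along \eqref{s-flow},
\[
\frac{d}{dt}\int sp_k=0,\qquad \frac{d}{dt}\int s\ph=-\mu^k\int\beta\psi^2,\qquad \int s\ph>0.
\]
\end{lemma}

\begin{proof}
The first derivative is $\int(\psi p_k+s\cA\psi)=(k+1)\int\psi p_k=0$. The second is $\int\psi\ph=\int\psi(\ph-\mu^kp_k)$, to which we apply \eqref{beta}. By \eqref{integral}, translations do not change $\int s\ph$, and after a translation $s$ is positive.
\end{proof}

\begin{lemma}\label{radii}
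Let $R_0$ be the radius of a ball with the same value of $\int sp_k$ as $K_0$. Then on $[0,T)\times\bbS^n$,
\[
\Theta^{-1}R_0\leq\la_i\leq\Theta R_0.
\]
Consequently $F$, $\mu$ and $\beta$ lie between positive constants independent of $t$.
\end{lemma}

\begin{proof}
Being a multiple of a mixed volume, $\int sp_k$ is translation invariant and monotone under inclusion. It is constant in time, so $\rho\leq R_0\leq R$. Proposition~\ref{pinching} now gives
\[
\Theta^{-1}R_0\leq\Theta^{-1}R\leq\rho\leq\la_i\leq R\leq\Theta\rho\leq\Theta R_0.
\]
This bounds $F$. It bounds $\mu$, which is a weighted mean of $F/f$, and hence also $\beta$.
\end{proof}

\section{Long time existence and convergence}\label{sec:LTE}

From now on, $c$ and $C$ denote positive constants independent of $t$. We use Krylov's interior estimate \cite[Sec.~5.5]{Kry} in the following form. Let $z$ be a smooth solution of
\[
\del_tz=\inf_A\,(L_Az+g_A)\quad\text{in }\Omega\times(0,\delta],
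\]
where $\Omega\subset\bbR^n$ is open and the $L_A$ are linear second order operators with common ellipticity constants. Assume that their coefficients and the functions $g_A$ are bounded uniformly in $A$, together with two spatial derivatives and one time derivative. Then for some $\alpha\in(0,1)$ and every $\Omega'\Subset\Omega$, the $C^{2+\alpha,1+\alpha/2}$-norm of $z$ on $\Omega'\times[\delta/2,\delta]$ is bounded in terms of these data and $\sup_t|z|_{C^2(\Omega)}$.

\begin{prop}\label{LTE}
We have $T=\infty$, and $r$ and $\psi$ are bounded in every $C^m(\bbS^n)$, uniformly in time.
\end{prop}

\begin{proof}
Fix $0<\delta<T$ and consider any interval $[t_0,t_0+\delta]\subset[0,T)$. Translate so that $0\in K_{t_0}$. By Lemma~\ref{radii}, the diameter and the speed are bounded, so $|s|_{C^2}\leq C$ on this interval. Define
\[
z=s-M(t)f,\qquad M(t)=\int_{t_0}^t\mu.
\]
Then $\del_tz=-F(r)$. Let $A$ range over the symmetric matrices with eigenvalues in $[\Theta^{-1}R_0,\Theta R_0]$. Since $-F$ is concave, it is the minimum of its tangent planes. In a local orthonormal frame this means
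\[
\del_tz=\min_A\Big(a^{ij}(A)\,r[z]_{ij}+M(t)\,a^{ij}(A)\,r[f]_{ij}-2F(A)\Big).
\]
Both $M$ and $\dot M=\mu$ are bounded, so Krylov's estimate applies. It bounds $r=r[z]+Mr[f]$ in $C^{\alpha,\alpha/2}$ on the second half of the interval, and hence $\mu$ in $C^{\alpha/2}$.

For an infinitesimal rotation $Y$ of the sphere we have
\[
\del_t(Ys)=a^{ij}r[Ys]_{ij}+\mu\,Yf.
\]
Interior Schauder estimates for this equation and its further spatial derivatives bound $s(t_0+\delta,\cdot)$ in every $C^m$, independently of $t_0$. This proves the bounds on $r$ and $\psi$. If $T$ were finite, $s$ would converge smoothly to a strictly convex function as $t\to T$, and the flow could be continued.
\end{proof}

Convergence rests on the Alexandrov--Fenchel inequality; for its use as a spectral estimate, cf.\ \cite{And97,SvH}. If $K,L,C_1,\dots,C_{n-1}$ are smooth, strictly convex bodies and $\mathcal C=(C_1,\dots,C_{n-1})$, then
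\[
V(K,L,\mathcal C)^2\geq V(K,K,\mathcal C)\,V(L,L,\mathcal C),
\]
with equality only if $K$ and $L$ are homothetic \cite[Thms.~7.3.1, 7.6.8]{Sch}. For a strictly convex $s$ and $h\in H^1(\bbS^n)$ let
\[
\cQ(h)=\int p_k^{ij}(h^2\bar g_{ij}-h_{;i}h_{;j}),
\]
so that $\cQ(h)=\int h\cA h$ for smooth $h$. Take $\mathcal C=(K[k-1],B[n-k])$, and let $L$ have the support function $s+\delta h$ with $\delta$ small. For smooth $h$ we obtain:
\begin{equation}\label{AF}
\text{if }\int hp_k=0,\text{ then }\cQ(h)\leq0,\text{ with equality only for linear }h.
\end{equation}
This extends to $H^1$. The inequality does so by density. In the case of equality, $h$ maximizes $\cQ$ under the constraint, so $\cA h$ is weakly a constant multiple of $p_k$, and $h$ is smooth.

\begin{lemma}\label{gap}
Along \eqref{s-flow} we have $\cQ(\psi)\leq-c\int\psi^2$.
\end{lemma}

\begin{proof}
Otherwise there are times $t_j$ at which $h_j=\psi/\|\psi\|_{L^2}$ satisfies $\cQ(h_j)\geq-1/j$. By Lemma~\ref{radii}, the $h_j$ are bounded in $H^1$. Pass to a subsequence such that $h_j\to h$ weakly in $H^1$ and strongly in $L^2$. By Proposition~\ref{LTE} we may also assume that translates of $K_{t_j}$ converge smoothly to a strictly convex body, and that $\beta(t_j,\cdot)$ converges uniformly to some $\beta_*>0$. For the limit body, $\int hp_k=0$ by \eqref{beta}, and $\cQ(h)\geq0$ by weak upper semicontinuity. So $h$ is linear by \eqref{AF}. Then \eqref{orth} gives $\int\beta_*h^2=0$, although $\|h\|_{L^2}=1$.
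\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence and uniqueness on $[0,\infty)$ follow from Proposition~\ref{LTE} and \eqref{nu-flow}. Consider
\[
E(t)=\int\frac{p_k}{f}\,\psi^2,
\]
which is comparable to $\int\psi^2$. Lemma~\ref{monotone} shows that $\int_0^\infty E\,dt<\infty$. Interpolation with the bounds of Proposition~\ref{LTE} gives
\begin{equation}\label{interpolation}
|\psi|_{C^m}\leq C_mE^{\frac14}\quad\text{for all }m.
\end{equation}
We have $\del_t\psi=\dot\mu f+\frac{F}{kp_k}\cA\psi$. The term with $\dot\mu$ drops out of $\dot E$, because $\int\psi p_k=0$. Using $F=\mu f-\psi$, Lemma~\ref{gap} and \eqref{interpolation}, we get
\begin{align*}
\dot E&=\int\left(\frac{2F\psi}{kf}+\frac{\psi^2}{f}\right)\cA\psi
=\frac{2\mu}{k}\,\cQ(\psi)+\frac{k-2}{k}\int\frac{\psi^2}{f}\,\cA\psi\\
&\leq\big(-c+CE^{\frac14}\big)E.
\end{align*}
As $E$ is integrable, $CE^{1/4}<c/2$ at some time, and from then on $\dot E\leq-cE/2$. By \eqref{interpolation}, $\psi=\del_ts$ decays exponentially in every $C^m$. Hence $s$ converges smoothly to a function $s_\infty$, which is strictly convex by Lemma~\ref{radii}. In the limit, \eqref{beta} becomes $p_k=\gamma\ph$ with $\gamma=\lim\mu^{-k}$.

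The vector field in \eqref{nu-flow} also decays exponentially in every $C^m$. By Gronwall's inequality, all spatial derivatives of the diffeomorphisms $\nu(t,\cdot)$ stay bounded, and their Jacobians stay away from zero. They therefore converge smoothly to a diffeomorphism $\nu_\infty$, and $x=X(t,\nu)$ converges smoothly to the embedding $X_{s_\infty}\circ\nu_\infty$. Finally, $C(K_t)$ tends to the centroid of the limit body, so $x(t,\cdot)-C(K_t)$ converges as well.
\end{proof}

\begin{rem}
If the flow starts from a sphere, then $\Theta=\Theta(f)$. By Lemma~\ref{radii}, the resulting solution of \eqref{CMP} satisfies $\max\la/\min\la\leq\Theta(f)^2$, the extrema being taken over the whole sphere. By \eqref{average}, $\Theta(f)$ is at most the ratio of the largest to the smallest eigenvalue on $\bbS^n$ of the tensor in \eqref{convex}.
\end{rem}

\begin{thebibliography}{And12}

\bibitem[And97]{And97}
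B.~Andrews, \emph{Monotone quantities and unique limits for evolving convex hypersurfaces}, Internat. Math. Res. Notices (1997), no.~20, 1001--1031.

\bibitem[And07]{And07}
B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem[And12]{And12}
B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem[AL16]{AL}
B.~Andrews and M.~Langford, \emph{Two-sided non-collapsing curvature flows}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 543--560.

\bibitem[ALM13]{ALM}
B.~Andrews, M.~Langford, and J.~McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 23--32.

\bibitem[BIS20]{BIS}
P.~Bryan, M.~N. Ivaki, and J.~Scheuer, \emph{Christoffel--Minkowski flows}, arXiv:2005.14680 (2020).

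\bibitem[CW00]{CW}
K.-S. Chou and X.-J. Wang, \emph{A logarithmic Gauss curvature flow and the Minkowski problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17} (2000), 733--751.

\bibitem[GM03]{GM}
P.~Guan and X.-N. Ma, \emph{The Christoffel--Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. \textbf{151} (2003), 553--577.

\bibitem[Hui87]{Hui}
G.~Huisken, \emph{The volume preserving mean curvature flow}, J. Reine Angew. Math. \textbf{382} (1987), 35--48.

\bibitem[Kry87]{Kry}
N.~V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, Dordrecht, 1987.

\bibitem[Mak12]{Mak}
M.~Makowski, \emph{Mixed volume preserving curvature flows in hyperbolic space}, arXiv:1208.1898 (2012).

\bibitem[McC05]{McC}
J.~A. McCoy, \emph{Mixed volume preserving curvature flows}, Calc. Var. Partial Differential Equations \textbf{24} (2005), 131--154.

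\bibitem[Sch14]{Sch}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem[SvH19]{SvH}
Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem[STW04]{STW}
W.~Sheng, N.~Trudinger, and X.-J. Wang, \emph{Convex hypersurfaces of prescribed Weingarten curvatures}, Comm. Anal. Geom. \textbf{12} (2004), 213--232.

\end{thebibliography}

\end{document}
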